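# Lifetime and spin pumping of Bloch oscillations in supersolids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an impurity pulled through the stripe phase of a spin-orbit coupled Bose-Einstein condensate on a ring performs long-lived Bloch oscillations, with the mean-field back-action fully included. For $N$ condensate atoms, $N_I$ impurity atoms and a suitably weak force, every wavepacket in the lowest band keeps reviving for $(N/N_I)^{1/2-o(1)}$ periods. An adiabatically driven Bloch wave is not damped at all, and gives the condensate exactly one reciprocal lattice vector per impurity and period. This polarises the spin, sets the stripes in motion and wears down their contrast. For weak interactions the resulting lifetime is $N/2N_I$ periods. It is optimal, since no low-energy impurity state, bright solitons included, stays trapped for longer.

## 1. Introduction

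Cold atoms in optical lattices can perform Bloch oscillations for thousands of periods [1, 2]. The momentum supplied by the force is carried away by the lattice light, which is constantly replenished. This remains so in pumped ring cavities, where the atoms can displace the lattice and scatter photons between its two running waves [3, 4]. Back-action on an atomic medium has been studied for lattice polarons [5] and for impurities in uniform one-dimensional liquids [6–8], where it adds a drift to the oscillations.

A supersolid provides a lattice made of a finite number of atoms. The stripes of a spin-orbit coupled Bose-Einstein condensate (BEC) [9, 10] have been observed [11, 12], and their motion is known to be tied to the spin Goldstone mode [13, 14]. Travelling, spin-polarised stripes [15] and their hydrodynamics [16] were described recently. Work on impurities in supersolids has addressed the drag at constant velocity [17] and polaron formation [18].

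Hasan, Polo, Pelayo and Busch [19] found numerically that an accelerated impurity performs Bloch oscillations in such stripes. In their simulations a wavepacket begins to dephase after a few Bragg reflections, while a bright soliton lasts longer. They also argued that a spin-independent impurity does not excite the spin mode. To our knowledge, neither a lower nor an upper bound on the lifetime of these oscillations is known.

In this work we derive both bounds for the equations of [19] on a ring. We first show that the number of coherent periods of any lowest-band wavepacket diverges with $N/N_I$, and that the spin mode is in fact driven. We then construct solutions that oscillate until the stripes are almost used up, and show that their lifetime cannot be exceeded. The tools we adapt are modulation theory [20], higher-order adiabatic expansions [21] and the idea of nonlinear adiabatic following [22].

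## 2. Model

We set $\hbar$ and the mass of the condensate atoms to one and write $P=-i\partial_x$. The single-particle Hamiltonian is

$$h=\tfrac12(P-\gamma\sigma_z)^2+\tfrac{\Omega}{2}\sigma_x+\text{const},$$

where the constant puts the bottom of its lower branch $\omega(q)$ at zero. For $c=\Omega/2\gamma^2\in(0,1)$ this branch has two minima at $q=\pm k$, with $k=\gamma\sqrt{1-c^2}$ and effective mass $m_*=\gamma^2/k^2$. The stripe spacing is $d=\pi/k$, and the ring length $L$ is any even multiple of $d$. We denote the spatial average of $v^\dagger w$ by $\langle v,w\rangle$, its real part by $(v,w)$, and the associated norm by $\|\cdot\|$.

The impurity has mass $m$ and feels the potential $-Fx$, with $F>0$. We write its wavefunction as $\chi=e^{iFtx}f$ and take $f$ and the condensate spinor $\psi$ to be smooth and $L$-periodic, with $\|\psi\|=\|f\|=1$. The equations of [19], where $m=1$, become

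$$i\partial_t\psi=\big(H[\psi]+\varepsilon\lambda|f|^2\big)\psi,\qquad i\partial_tf=\Big[\frac{(P+Ft)^2}{2m}+\lambda|\psi|^2\Big]f, \tag{1}$$

$$H[\psi]=h+2G_1|\psi|^2+2G_2(\psi^\dagger\sigma_z\psi)\sigma_z .$$

Here $\varepsilon=N_I/N$. In terms of the mean density $\bar n$, the couplings are $G_{1,2}=\bar n(g\pm g_{\uparrow\downarrow})/4\ge0$ and $\lambda=g_c\bar n>0$. The energy per condensate atom is $\mathcal E_{Ft}$, where

$$\mathcal E_\kappa=\langle\psi,h\psi\rangle+G_1\big\||\psi|^2\big\|^2+G_2\|\psi^\dagger\sigma_z\psi\|^2+\varepsilon\Big\langle f,\Big[\frac{(P+\kappa)^2}{2m}+\lambda|\psi|^2\Big]f\Big\rangle .$$

With the impurity velocity $V=\langle f,(P+Ft)f\rangle/m$, equations (1) imply

$$Q\equiv\langle\psi,P\psi\rangle+\varepsilon\langle f,Pf\rangle=\text{const},\qquad \frac{d}{dt}\mathcal E_{Ft}=\varepsilon FV. \tag{2}$$

Next we describe the lattice. A *stripe* is a normalised solution of

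$$H[\Phi]\Phi=\mu\Phi+uP\Phi,\qquad\Phi(x+d)=-\Phi(x), \tag{3}$$

with real Fourier coefficients. It travels with velocity $u$ [15]. Let $A$ be the linearisation of $H[\psi]\psi-\mu\psi-uP\psi$ at $\Phi$, which is real-linear and symmetric for $(\cdot,\cdot)$. With $X_1=1$ and $X_2=P$, it has the Goldstone zero modes $e_j=iX_j\Phi$.

We call $\Phi$ *stable on the ring* if $e_1,e_2$ are independent and

$$(w,Aw)\ge C^{-1}\|w\|_{H^1}^2\quad\text{whenever}\quad(X_j\Phi,w)=(e_j,w)=0,\quad j=1,2. \tag{4}$$

We call it *stable on the cell* if (4) is only required for $w(x+d)=-w(x)$.

For a stripe that is stable on the cell, consider the linear problem

$$Aw-\sum_js_jX_j\Phi=R,\qquad (X_j\Phi,w)=\beta_j, \tag{5}$$

within the class of $d$-antiperiodic functions with real Fourier coefficients. Such functions are orthogonal to the $e_j$, so the homogeneous problem has only the zero solution by (4). The Fredholm alternative then gives a unique solution $(w,s_1,s_2)$ for every $(R,\beta_1,\beta_2)$. By the implicit function theorem, the stripe can therefore be continued smoothly in its momentum $p=\langle\Phi,P\Phi\rangle$ and in other parameters.

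We use the following condition.

**(S)** There is a smooth family of stripes $\Phi_p$, $|p|\le p_*$, stable on the cell. The stripe $\Phi_0$ is stable on the ring and invariant under time reversal, $\psi\to-\sigma_x\psi^*$. For each density $\rho_p=|\Phi_p|^2$, the first band gap of $P^2/2m+\lambda\rho_p$ is open.

Time reversal implies that the velocity $u(p)$ and the polarisation $S(p)=\langle\Phi_p,\sigma_z\Phi_p\rangle$ vanish at $p=0$.

Condition (S) holds throughout the weakly interacting stripe phase, which is given by [9]

$$G_1>0,\qquad G_s\equiv(1-c^2)G_2-\tfrac12c^2G_1>0 .$$

More precisely, fix such a ratio $G_2/G_1$ and any $p_*<k$. We prove in the appendix that (S) holds for all $L$ once $G=G_1+G_2$ is small enough, and that

$$\rho_p=1+c\sqrt{1-p^2/k^2}\,\cos2kx+O(G),\qquad S(p)=\frac p\gamma+O(Gp),\qquad u(p)=\frac{2G_s}{k^2}\,p+O(G^2p). \tag{6}$$

## 3. Bloch Oscillations

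Let us start from the rigid lattice $\lambda\rho_0$. Let $E(q)$ and $b_q$ be the lowest eigenvalue and normalised eigenfunction of $h_I(q)=(P+q)^2/2m+\lambda\rho_0$ on $d$-periodic functions. Since the gap is open, $b_q$ can be chosen smooth in $q$, with real Fourier coefficients and $b_{q+2k}=\pm e^{-2ikx}b_q$. An ideally oscillating wavepacket in this band is

$$f_B(t)=\sum_{j=1}^{L/d}z_j\,e^{-i\int_0^tE(q_j+Fs)ds}\,e^{iq_jx}\,b_{q_j+Ft},\qquad q_j=\frac{2\pi j}{L},\quad\sum_j|z_j|^2=1. \tag{7}$$

All terms acquire the same phase during $\tau_B=2k/F$. Hence $e^{iFtx}f_B$ revives perfectly after each period, however much it disperses in between. Our first result is that this survives the back-action.

**Result 1.** *Assume (S) and fix $\eta>0$. Let $f(0)=f_B(0)$ with arbitrary $z_j$, and let $\|\psi(0)-\Phi_0\|=O(\varepsilon)$. There are constants $C,c_0>0$ such that, for small $\varepsilon$, $F\le\varepsilon^\eta$ and $1\le t\le c_0\varepsilon^{-1/2}$,*

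$$\|f(t)-e^{i\vartheta}f_B(t)\|\le C(F+\varepsilon t^2),\qquad\|\psi(t)-e^{i\vartheta'}\Phi_0(\cdot-a(t))\|\le C\varepsilon t \tag{8}$$

*for suitable time-dependent phases. The stripe displacement $a$ and the polarisation $S_z=\langle\psi,\sigma_z\psi\rangle$ obey*

$$a(t)=\frac{\varepsilon Ft^2}{2}\big[u'(0)+O(\Delta)\big],\qquad\int_0^tS_z\,ds=\frac{\varepsilon Ft^2}{2}\big[S'(0)+O(\Delta)\big], \tag{9}$$

*where $\Delta=1/(Ft)+F+\varepsilon t^2/F$. The constants do not depend on $\varepsilon$, $F$, $t$ or the $z_j$.*

For $F=\varepsilon^\eta$ the wavepacket thus revives for any number of periods $\ll(N/N_I)^{1/2-\eta}$. The initial condition allows for a density dip under the impurity. The impurity may be supersonic, and the Bloch frequency may be resonant with a phonon.

The main difficulty is that any part of the impurity that tunnels to higher bands can be accelerated to large kinetic energies. We therefore control the condensate in $L^2$, using only $\|f\|=1$. In the four steps below $\Phi=\Phi_0$.

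*Step 1: a conserved measure of the excitations.* Let $g_l$ solve (5) with $R=0$ and $\beta_j=\delta_{jl}$. Differentiating (3) shows that $g_2=2\partial_p\Phi$ and $Ag_2=2\mu'\Phi+2u'P\Phi$. Any perturbation decomposes as

$$w=\sum_j(\alpha_je_j+\beta_jg_j)+\Pi w,\qquad\alpha_j(w)=(ig_j,w),\quad\beta_j(w)=(X_j\Phi,w).$$

Real and imaginary Fourier coefficients are orthogonal, so $\alpha_j(g_l)=\beta_j(e_l)=0$. Hence $\Pi$ is a projection onto $\{\alpha=\beta=0\}$, and it satisfies $(i\Pi v,w)=(iv,\Pi w)$.

The Bogoliubov evolution $U(t)$, defined by $i\dot w=Aw$, preserves $(w,Aw)$ and $(iv,w)$ and commutes with $\Pi$. It also gives

$$\dot\beta_j=0,\qquad\dot\alpha_2=-2\mu'(0)\beta_1-2u'(0)\beta_2. \tag{10}$$

On $\Pi H^1$ and $\Pi H^{-1}$ we define, respectively,

$$|y|_1=(y,Ay)^{1/2},\qquad|y|_{-1}=\sup\{(iy,y'):\ y'\in\Pi H^1,\ |y'|_1\le1\}.$$

By (4) and $Ae_j=\Pi e_j=0$, the first norm is equivalent to the $H^1$ norm. By duality the second is equivalent to the $H^{-1}$ norm. Both are conserved by $U$.

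Let $T_\theta=e^{-i\theta_1-i\theta_2P}$ with $\theta$ small. This operator commutes with $h$, while $A-h$ is a multiplication with smooth coefficients and $1-\Pi$ has a smooth kernel. It follows that $|\Pi T_\theta y|_1\le(1+C|\theta|)|y|_1$. The same bound holds for $|\cdot|_{-1}$, because $(i\Pi T_\theta y,y')=(iy,\Pi T_{-\theta}y')$.

Real interpolation halfway between the two norms preserves common operator bounds [23]. It yields a norm $|\cdot|_0$ on $\Pi L^2$ that is equivalent to $\|\cdot\|$. The seminorm $\nu(w)=|\beta(w)|+|\Pi w|_0$ therefore satisfies

$$\nu(Uw)=\nu(w),\qquad\nu(e_j)=0,\qquad\nu(T_\theta w)\le\nu(w)+C|\theta|\,\|w\|, \tag{11}$$

and it is equivalent to $\|w\|$ when $\alpha(w)=0$.

*Step 2: the condensate.* On a time interval of length at most one, let $\|\cdot\|_r$ be the space-time $L^r$ norm and $\|v\|_*=\sup_t\|v\|+\|v\|_4$. The periodic Strichartz estimate [24] states that

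$$i\partial_tv=\frac{(P+\kappa(t))^2}{2m}v+R\quad\Longrightarrow\quad\|v\|_*\le C\big(\|v(0)\|+\|R\|_{4/3}\big).$$

The constant does not depend on $\kappa(t)$, which is removed by a time-dependent translation and phase. Terms bounded on $L^2$ can be added to the generator by subdividing the interval, so the estimate also applies to $U$.

At an integer time $n$, suppose that $\psi=T_{\Theta_n}(\Phi+w_n)$ with $\alpha(w_n)=0$ and with $r_n=\|w_n\|+\varepsilon$ small. Call the translation in $\Theta_n$ $a_n$. On $[n,n+1]$ we put $\psi=e^{-i\mu(t-n)}T_{\Theta_n}(\Phi+w)$ and $f_n=f(\cdot+a_n)$. Then

$$i\dot w=Aw+\varepsilon\lambda|f_n|^2(\Phi+w)+O(|w|^2+|w|^3).$$

The Strichartz and Hölder inequalities give

$$\|f\|_*\le C+C(\|w\|_*+\|w\|_*^2)\|f\|_*,$$

$$\|w\|_*\le C\big[\|w_n\|+\|w\|_*^2+\|w\|_*^3+\varepsilon\|f\|_*^2(1+\|w\|_*)\big].$$

By continuity in the length of the interval, $\|f\|_*\le C$ and $\|w\|_*\le Cr_n$. Consequently

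$$w(t)=U(t-n)w_n-\varepsilon\lambda\int_n^tU(t-s)\big(i|f_n|^2\Phi\big)ds+O(r_n^2) \tag{12}$$

in $L^2$, and the integral term is $O(\varepsilon)$.

We now recentre the stripes by setting $w_{n+1}=T_{-\theta}(\Phi+w(n+1))-\Phi$. The conditions $\alpha(w_{n+1})=0$ are smooth in $\theta$, since $T_{-\theta}$ can be moved onto the $g_j$. The implicit function theorem gives

$$\theta_j=-\alpha_j(w(n+1))+O(r_n^2),\qquad w_{n+1}=T_{-\theta}\,w(n+1)+\sum_j\theta_je_j+O(r_n^2). \tag{13}$$

The same recentring at $t=0$ gives $w_0,a_0=O(\varepsilon)$. From (11)–(13),

$$\nu(w_{n+1})\le\nu(w_n)+C\varepsilon+C\nu(w_n)^2 .$$

As long as $\varepsilon(n+1)^2$ is below a small constant, induction yields

$$r_n+|a_{n+1}-a_n|\le C\varepsilon(n+1). \tag{14}$$

With $a(t)=a_n$ on $[n,n+1)$, this is the second bound in (8).

*Step 3: the impurity.* We improve (7) by the usual adiabatic expansion [21]. Starting from $b^{(0)}=b_q$ and $E^{(0)}=E$, define

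$$E^{(l)}=-i\langle b_q,\partial_qb^{(l-1)}\rangle,\qquad(h_I-E)\,b^{(l)}=i\partial_qb^{(l-1)}+\sum_{j=1}^lE^{(j)}b^{(l-j)},\qquad b^{(l)}\perp b_q .$$

The sums $b^F=\sum_{l<K}F^lb^{(l)}$ and $E^F=\sum_{l<K}F^lE^{(l)}$ satisfy $(h_I-E^F)b^F=iF\partial_qb^F+O(F^K)$. They behave under $q\to q+2k$ like $b_q$ and $E$, so all bounds are uniform in $q$. Pairing the equation with $b^F$ gives $\operatorname{Im}E^F=-F\partial_q\ln\|b^F\|+O(F^K)$. We may therefore normalise $b^F$ and replace $E^F$ by its real part.

Let $\varphi$ be (7) built from $b^F$ and $E^F$, and let $D=P+Ft$. Then $\varphi$, $D\varphi$ and $D^2\varphi$ are uniformly bounded. Moreover, $\varphi$ solves the rigid-lattice equation up to a remainder $R$ with $\|R\|+\|DR\|\le CF^K$. We choose $K\ge1+1/(2\eta)$, so that $F^Kt\le CF$. Since $E^{(1)}=0$ and $E^F$ is periodic, $\varphi$ equals $f_B$ up to a global phase and an error $O(F)$ at all times.

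Let $\tilde\varphi$ be $\varphi(\cdot-a(t))$ times a piecewise constant phase, chosen so that its jumps are given by $e^{-i(a_{n+1}-a_n)D}$. Let $\tilde\rho=\rho_0(\cdot-a(t))$. By (14), the jumps of $\tilde\varphi$ and $D\tilde\varphi$ are $O(\varepsilon(n+1))$ in norm, and so is $\int_n^{n+1}\||\psi|^2-\tilde\rho\|\,dt$. For given $\psi$ the evolution of $f$ is unitary, so Duhamel's formula gives

$$\|f-\tilde\varphi\|\le C(F+\varepsilon t^2).$$

Undoing the translation costs a phase and an error $O(a)=O(\varepsilon t^2)$. This proves (8).

*Step 4: the effect on the supersolid.* Let $\mathcal F=F-\lambda\partial_x\tilde\rho$ be the force field seen by the impurity. Between the jumps,

$$\frac d{dt}\langle D\tilde\varphi,f\rangle=\langle\mathcal F\tilde\varphi,f\rangle+O\big(F^K+\||\psi|^2-\tilde\rho\|\big),$$

and the same holds with $\tilde\varphi$ in place of $f$. The differentiated quantities are bounded, and their jumps sum to $O(\varepsilon t^2)=O(1)$. We also have

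$$\langle f,\mathcal Ff\rangle=2(\mathcal F\tilde\varphi,f)-(\mathcal F\tilde\varphi,\tilde\varphi)+O(\|f-\tilde\varphi\|^2).$$

Integrating over time therefore gives

$$\lambda\int_0^t\langle f,(\partial_x\tilde\rho)f\rangle\,ds=Ft+O(1+F^2t+\varepsilon t^3). \tag{15}$$

Now put $p_n=2\beta_2(w_n)$ and note that $2\beta_2(-i|f_n|^2\Phi)=\langle f,(\partial_x\tilde\rho)f\rangle$. Equations (10), (12), (13) and (15) then give

$$p_n=\varepsilon Fn+O(\varepsilon+\varepsilon F^2n+\varepsilon^2n^3).$$

Normalisation implies $\beta_1(w_n)=-\|w_n\|^2/2=O(\varepsilon)$. Hence (10) and (13) yield $a_{n+1}-a_n=u'(0)p_n+O(\varepsilon)$, and summing proves the first part of (9).

For the spin we use (5) to solve $A\zeta=2\sigma_z\Phi+\sum_js_jX_j\Phi$ with $\beta(\zeta)=0$. Pairing with $\partial_p\Phi$ gives $s_2=-2S'(0)$. Under $U$ one has $\frac d{dt}(\zeta,iw)=(A\zeta,w)$, and in addition $(\zeta,ie_j)=0$. Since $S_z=2(\sigma_z\Phi,w)+O(r_n^2)$, equations (12) and (13) imply

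$$\int_n^{n+1}S_z\,dt=S'(0)\,p_n+(\zeta,iw_{n+1})-(\zeta,iw_n)+O(\varepsilon).$$

The sum telescopes, which completes the proof of Result 1.

According to (6), $S'(0)\approx1/\gamma$. Contrary to the expectation in [19], a spin-independent impurity therefore does drive the spin mode. No symmetry forbids this, because exchanging the spin components is only a symmetry when combined with a reversal of $x$ or of time, and the driven motion breaks both.

Equation (9) also indicates that the lattice changes appreciably after about $1/\varepsilon$ periods. We can follow this process to its end when the impurity occupies a single Bloch wave. In that case $f(x+d)=f(x)$ and $\psi(x+d)=-\psi(x)$. These properties are conserved by (1), so $L$ plays no role.

**Result 2.** *Assume (S), fix $0<p_1<p_*$, and let $\varepsilon$ be small and fixed. There is a smooth family of condensate states $\Psi_\kappa=\Phi_{\varepsilon\kappa}+O(\varepsilon)$ and velocities $u_\kappa=u(\varepsilon\kappa)+O(\varepsilon)$, for $0\le\kappa\le p_1/\varepsilon$, with the following property. Let $\hat b_\kappa$ and $v_\kappa$ be the lowest Bloch function and its group velocity in the potential $\lambda|\Psi_\kappa|^2$, at quasi-momentum*

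$$q=\kappa-mu_\kappa .$$

*Then the solution starting from the stationary state $(\Psi_0,\hat b_0)$ equals $(\Psi_{Ft},\hat b_{Ft})$ for all $\varepsilon Ft\le p_1$, up to two phases, a translation $a(t)$ and an $H^1$ error $O_\varepsilon(F)$. In particular*

$$\dot a=u_{Ft}+O_\varepsilon(F),\qquad V=u_{Ft}+v_{Ft}+O_\varepsilon(F). \tag{16}$$

*The impurity completes $p_1/(2k\varepsilon)+O(1)$ periods. At the end $t_n$ of the $n$th period, defined by $q=2kn$,*

$$t_n=n\tau_B+\frac{m\,u_{Ft_n}}F,\qquad\lim_{F\to0}N\langle\psi,P\psi\rangle=2k\,N_I\,n. \tag{17}$$

Here $O_\varepsilon$ means that the constant depends on $\varepsilon$. Both relations in (17) hold to all orders in the back-action.

*Step 1: the instantaneous states.* We treat $p$ and $\kappa$ as independent parameters and solve

$$H[\Psi]\Psi+\varepsilon\lambda|\hat b|^2\Psi=\mu\Psi+uP\Psi,\qquad\|\Psi\|=1,\qquad\langle\Psi,P\Psi\rangle=p-\varepsilon m(u+v), \tag{18}$$

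where $\hat b$ and $v$ belong to the potential $\lambda|\Psi|^2$ at $q=\kappa-mu$. Because the gap is open, $|\hat b|^2$ and $v$ are smooth in $(\Psi,q)$ and periodic in $q$. The parameters $(p,\kappa)$ thus range over a compact set.

At $\varepsilon=0$ the solution is $\Phi_p$, and the linearised problem is (5). For small $\varepsilon$ there is hence a unique nearby solution with real Fourier coefficients. It differs from $\Phi_p$ by $O(\varepsilon)$, together with its parameter derivatives.

We now set $p=\varepsilon\kappa$. Then $dq/d\kappa=1+O(\varepsilon)$, while uniqueness and time reversal give $u_0=0$. Since $\langle\hat b,P\hat b\rangle=mv-q$, the pair $Z_\kappa=(\Psi_\kappa,\hat b_\kappa)$ has $Q=0$.

For pairs we use the real scalar product $[(w,\xi),(w',\xi')]=(w,w')+\varepsilon(\xi,\xi')$. The symmetry generators are

$$Y_1(\psi,f)=(\psi,0),\qquad Y_2(\psi,f)=(0,f),\qquad Y_3=P.$$

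Let $\mathcal G_\kappa$ be half the gradient of $\mathcal E_\kappa$, so that (1) reads $i\partial_t(\psi,f)=\mathcal G_{Ft}(\psi,f)$. The operators $(P+\kappa)^2/2m-uP$ and $(P+q)^2/2m$ differ by a constant, and therefore

$$\mathcal G_\kappa(Z_\kappa)=\sum_j\mu_jY_jZ_\kappa,\qquad\mu_3=u_\kappa. \tag{19}$$

Thus $Z_\kappa$ is a critical point of $\mathcal E_\kappa$ under the constraints $\|\psi\|=\|f\|=1$ and $Q=0$, which do not depend on $\kappa$.

*Step 2: these states are local minima.* Let $B$ be the linearisation of $\mathcal G_\kappa-\sum_j\mu_jY_j$ at $Z_\kappa$. For $y=(w,\xi)$,

$$[y,By]=(w,A_\varepsilon w)+\varepsilon\langle\xi,(h_I-E)\xi\rangle+4\varepsilon\lambda\big\langle\operatorname{Re}\Psi^\dagger w,\operatorname{Re}\hat b^*\xi\big\rangle .$$

Here $A_\varepsilon=A+O(\varepsilon)$ as a form on $H^1$, and $h_I$ and $E$ refer to the potential $\lambda|\Psi|^2$.

Let $y$ be tangent to the constraints. By subtracting the zero modes $iY_jZ$ we can arrange that $(iX_j\Psi,w)=0$ and $\langle\hat b,\xi\rangle=0$. Tangency gives $(\Psi,w)=0$ and $(P\Psi,w)=-\varepsilon((P+q)\hat b,\xi)=O(\varepsilon\|\xi\|)$. Stability on the cell and the band gap then imply

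$$[y,By]\ge C^{-1}\big(\|w\|_{H^1}^2+\varepsilon\|\xi\|^2+\varepsilon\|(P+q)\xi\|^2\big)-C\varepsilon\|w\|\|\xi\|-C\varepsilon^2\|\xi\|^2 .$$

For small $\varepsilon$ the negative terms are absorbed, uniformly in $\kappa$.

*Step 3: adiabatic following.* From now on constants may depend on $\varepsilon$. While the solution stays near the symmetry orbit of $Z_{Ft}$, we write

$$(\psi,f)=e^{-i\sum_j\theta_jY_j}(Z_{Ft}+y),\qquad[iY_jZ_{Ft},y]=0.$$

The conservation laws give $[Y_jZ,y]=O(\|y\|_{H^1}^2)$. By Step 2, the excess energy $W=\mathcal E_\kappa[Z+y]-\mathcal E_\kappa[Z]$ is then comparable to $\|y\|_{H^1}^2$. With $Z'=\partial_\kappa Z$, the equation of motion is

$$i\dot y=By-iFZ'-\sum_j(\dot\theta_j-\mu_j)Y_j(Z+y)+O(\|y\|_{H^1}^2).$$

Differentiating the orthogonality conditions gives $\dot\theta_j-\mu_j=O(F+\|y\|_{H^1})$.

Equation (2) and the criticality of $Z$ imply $\dot W=F(\partial_\kappa\mathcal E[Z+y]-\partial_\kappa\mathcal E[Z])$. Differentiating (19) gives $BZ'+\partial_\kappa\mathcal G=\sum_j\mu_j'Y_jZ$, so that

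$$\dot W=-2F[BZ',y]+O(F\|y\|_{H^1}^2).$$

The term linear in $y$ is almost a total derivative. Indeed, $[Z',iZ']=[Z',Y_jZ]=0$, and hence

$$\frac d{dt}[Z',iy]=[BZ',y]+O(F^2+\|y\|_{H^1}^2).$$

For a large constant $C_1$, the quantity $\widetilde W=W+2F[Z',iy]+C_1F^2$ is comparable to $\|y\|_{H^1}^2+F^2$. It obeys $|d\widetilde W/dt|\le CF\widetilde W$. Since $y(0)=0$ and $Ft\le p_1/\varepsilon$, Gronwall's inequality gives $\|y\|_{H^1}\le CF$. For small $F$ the decomposition therefore persists over the whole interval, and (16) follows.

Finally, at $q=2kn$ we have $Ft_n=2kn+mu$ and $v=0$. The last equation in (18) then gives $\langle\Psi,P\Psi\rangle=2kn\varepsilon$. This proves (17) and completes the proof of Result 2.

For weak interactions, (6) makes this result explicit. To leading order in $G$ and $\varepsilon$, each Bragg reflection moves one condensate atom per impurity from the minimum at $-k$ to the one at $+k$. After $n$ periods

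$$S_z\simeq\frac k\gamma\frac n{n_c},\qquad\text{contrast}\simeq c\sqrt{1-\frac{n^2}{n_c^2}},\qquad\dot a\simeq\frac{2G_s}k\frac n{n_c},\qquad n_c=\frac N{2N_I}. \tag{20}$$

Since $p_1$ can be taken arbitrarily close to $k$, the oscillations persist for any fixed fraction of $n_c$ periods. The group velocity is the derivative of a periodic band that changes by $O(\varepsilon)$ per period. The mean velocity over the whole evolution is therefore only $O(G+\varepsilon)$ as $F\to0$, and in this sense the impurity remains trapped.

It remains to ask whether a different impurity state or a different force could do better.

**Result 3.** *Every solution of (1), for any $F$, $\varepsilon$ and $L$, satisfies*

$$\frac1t\int_0^tV\,ds\ \ge\ \frac1{\varepsilon Ft}\left[\frac{(\varepsilon Ft+Q-k)_+^2}{2(m_*+\varepsilon m)}-\mathcal E_{\rm in}\right], \tag{21}$$

*where $\mathcal E_{\rm in}$ is the initial energy and $(x)_+=\max(x,0)$.*

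To see this, note that for $q\ge k$

$$\omega''(q)=1-\frac{\gamma^2\Omega^2}{4(\gamma^2q^2+\Omega^2/4)^{3/2}}\ge\frac1{m_*}.$$

Hence $h\ge(P-k)_+^2/2m_*$. With $p=\langle\psi,P\psi\rangle$, the Jensen and Cauchy-Schwarz inequalities give

$$\mathcal E_{Ft}\ge\frac{(p-k)_+^2}{2m_*}+\frac{\varepsilon mV^2}2\ge\frac{(p+\varepsilon mV-k)_+^2}{2(m_*+\varepsilon m)}.$$

By (2), $p+\varepsilon mV=Q+\varepsilon Ft$ and $\mathcal E_{Ft}=\mathcal E_{\rm in}+\varepsilon F\int_0^tV\,ds$. This proves (21).

An impurity of bounded energy placed in weakly interacting stripes at rest has $\mathcal E_{\rm in}=O(G+\varepsilon)$ and $Q=O(\varepsilon)$. At $t=s\,n_c\tau_B$ with fixed $s>1$, its mean velocity is therefore at least

$$\frac{k(s-1)^2}{2m_*s}-O(G+\varepsilon).$$

Now take $F\to0$, then $\varepsilon\to0$, then $G\to0$. For every $s<1$ the mean velocity of the solutions of Result 2 tends to zero. For every $s>1$ that of all such low-energy solutions stays bounded away from zero. The maximal trapping time in this limit is thus exactly $N/2N_I$ Bloch periods.

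A bright soliton does not avoid this limit. A self-attraction $-g_s|f|^2f$ leaves (2) intact and adds $-\varepsilon g_s\||f|^2\|^2/2$ to the energy. We have

$$\|Df\|^2\ge m^2V^2+\big\|\partial_x|f|\big\|^2,\qquad\big\||f|^2\big\|^2\le\sup|f|^2\le1+L\big\|\partial_x|f|\big\|.$$

At fixed $g_s$ and $L$, the bound (21) therefore holds with $\mathcal E_{\rm in}$ increased by $O(\varepsilon)$.

## 4. Conclusions and Outlook

We have shown that the Bloch oscillations seen numerically in [19] can last for a number of periods that diverges with the condensate atom number. All lowest-band wavepackets stay coherent for $(N/N_I)^{1/2-o(1)}$ periods. Adiabatically driven Bloch waves reach the weak-interaction optimum of $N/2N_I$ periods, which for one impurity and the $5\times10^3$ atoms of [19] would be 2500. In this limit the trapping ends because the impurity has pumped one of the two momentum components empty. The spin polarisation counts the periods, so the oscillations could be monitored without imaging the impurity.

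These results concern mean-field theory on a ring, whereas the walls of a box can absorb momentum. Results 1 and 2 are asymptotic, and we do not claim that the parameters of [19] lie within their range. The constants in Result 1 depend on $L$. The proof of Result 2 requires a force that is very small in terms of $\varepsilon$, and it does not address perturbations that break the periodicity of the stripes. Whether a localised wavepacket can also reach $N/2N_I$ periods remains open.

## Appendix. Condition (S) for weak interactions

Let $\Phi_\pm\propto e^{\pm ikx}$ be the two normalised zero modes of $h$, with real spinors exchanged by time reversal. The spinors have overlap $c$ and polarisations $\pm k/\gamma$, and $\sigma_z$ has no matrix element between them. At $G=0$,

$$\Phi_p=\sqrt{n_+}\,\Phi_++\sqrt{n_-}\,\Phi_-,\qquad n_\pm=\tfrac12(1\pm p/k),$$

solves (3) with $\mu=u=0$. Here $A=h$, whose kernel is the real span of the $X_j\Phi_p$ and the $e_j$. These stripes are therefore stable on the cell.

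By (5) they continue smoothly to small $G$, uniformly for $|p|\le p_*$, and they remain stable on the cell. By uniqueness, time reversal maps $\Phi_p$ to $\Phi_{-p}$, so $S$ and $u$ are odd. The first gap of a non-constant Mathieu potential is open [25], and it stays open for small $G$.

The interaction energy of the two modes is

$$\mathcal E_2=G_1(1+c^2/2)(n_++n_-)^2+G_s(n_+-n_-)^2 .$$

Projecting (3) onto $\Phi_\pm$ gives $\mu\pm ku=\partial\mathcal E_2/\partial n_\pm+O(G^2)$. Together with the form of $\Phi_p$ this yields (6).

It remains to show that $\Phi_0$ is stable on every ring. We regard $A$ as a real $4\times4$ differential operator with $d$-periodic coefficients and complexify it with a second imaginary unit $\iota$. Its Bloch blocks, acting on $d$-antiperiodic functions, are

$$A(\ell)=A-\iota\ell\,i(P-\gamma\sigma_z)+\ell^2/2,\qquad|\ell|\le k .$$

The block $\ell=0$ is the cell problem, so we need $A(\ell)>0$ for all $\ell\ne0$. Outside any fixed neighbourhood of $\ell=0$ this holds uniformly at $G=0$, and hence for small $G$.

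Near $\ell=0$ we split off the amplitude directions $X_j\Phi_0$ (label a) and the phase directions $e_j$ (label p). On their orthogonal complement $A(\ell)$ is uniformly positive. It thus suffices to consider the $4\times4$ Schur complement $M(\ell,G)$, which is smooth and Hermitian. In an orthonormal basis it has the following properties.

1. $M(\ell,0)=\ell^2/2m_*+O(\ell^3)$, because both minima of $\omega$ have curvature $1/m_*$.
2. $M_{\rm pp}(0,G)=M_{\rm pa}(0,G)=0$, because $Ae_j=0$.
3. $\partial_\ell M_{\rm pp}(0,G)=0$. This derivative is built from the numbers $(e_j,i(P-\gamma\sigma_z)e_l)$, which pair imaginary with real Fourier coefficients.
4. $M_{\rm aa}(0,G)\ge G/C$. To first order in $G$ this block is half the Hessian of $\mathcal E_2-\mu(n_++n_-)$ in the variables $\sqrt{n_\pm}$, which is positive definite for $G_1,G_s>0$.

For small $\ell$ and $G$ it follows that

$$M_{\rm pp}\ge\ell^2/C,\qquad M_{\rm aa}\ge(G+\ell^2)/C,\qquad\|M_{\rm pa}\|\le C|\ell|(G+\ell^2).$$

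Thus $\|M_{\rm pa}\|^2$ is smaller than the product of the two lower bounds, and $M>0$ for $\ell\neq0$. None of the thresholds involves $L$, which proves (S).
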